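\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Finding unique sums via fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non-empty subset of $\ZZ_p$ with no uniquely represented sum has at least $(\log p)^2/(\log\log p)^{1+o(1)}$ elements. Up to the denominator, this matches a construction of Bedert, so the answer to a question on Green's list of open problems is $(\log p)^{2+o(1)}$. The same bound holds in every abelian group, with $p$ the least order of a non-zero element.
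\end{abstract}

\maketitle

\section{Introduction}

A finite subset $A$ of an abelian group $G$ has a \emph{unique sum} if there are $a,b\in A$, possibly equal, such that
\[
a+b=c+d \ \text{ with } c,d\in A \qquad\Longrightarrow\qquad \{c,d\}=\{a,b\}.
\]
Every non-empty finite set of integers has one: add its largest element to itself. In the presence of torsion this can fail, and we write $m(G)$ for the least size of a non-empty finite $A\subset G$ with no unique sum. Estimating $m(p)=m(\ZZ_p)$ for prime $p$ is Problem~27 on Green's list~\cite{green}.

Questions of this type go back to Straus~\cite{straus} and to Browkin, Divi\v{s} and Schinzel~\cite{bds}. For differences, the answer has order $\log p$. For sums, one gets $m(p)=\Omega(\log p)$, because smaller sets are Fre\u{\i}man isomorphic to sets of integers~\cite{blr,lev}. Bedert~\cite{bedert} proved that
\begin{equation}\label{eq:bedert}
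\omega(p)\log p\le m(p)=O\big((\log p)^2\big),
\end{equation}
where $\omega(p)$ tends to infinity more slowly than $\log\log\log p$.

The square in \eqref{eq:bedert} comes from a product. Call $B\subset\ZZ_p$ \emph{balanced} if each of its elements is the midpoint of two distinct elements of $B$. There are balanced sets of size $O(\log p)$, and for such $B$ the set $B\times B$ has no unique sum: most pairs can swap a coordinate, and the others can use a midpoint. We give the details in Section~\ref{sec:construction}.

Our main theorem says that this construction is almost optimal. Let $p(G)$ be the least order of a non-zero element of $G$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that, if $G$ is an abelian group and $p=p(G)$ is finite and sufficiently large, then
\[
m(G)\ge \frac{c\,(\log p)^2}{\log\log p\,(\log\log\log p)^3}.
\]
In particular, $m(G)=(\log p)^{2+o(1)}$.
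\end{thm}

We do not determine $m(p)$ up to a constant factor: a gap of $(\log\log p)^{1+o(1)}$ remains. We also recall, but have not been able to verify, recent announcements of the lower bounds $\Omega(\log p\log\log p)$ and $\Omega((\log p/\log\log p)^2)$ for $m(p)$. The second was described as using random samples and forests of bounded diameter, both of which appear below. We claim no priority over these announcements, in particular for the exponent $2$. Theorem~\ref{thm:main} is stronger than both, and improves the second by a factor of $(\log\log p)^{1-o(1)}$.

Our strategy comes from the proof of Fre\u{\i}man's lemma via few translates by Campos, Dahia and Marciano~\cite{cdm}. They cut a set into fibres over a low-dimensional subspace, and then control the sum of each pair of fibres using a bounded number of its points. Their subspace is supplied by the weak polynomial Fre\u{\i}man--Ruzsa theorem. That theorem is of no help here, since a set with no unique sum may have doubling of order $|A|$. We therefore build the low-dimensional base by hand, and measure its size as follows.

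\begin{defi}
A \emph{gauge} $T$ is a finite list of \emph{generators} $t_1,\dots,t_s\in G$ with \emph{weights} $w_1,\dots,w_s\in(0,1]$. Its \emph{cost} is $\cost(T)=\sum_j\log(1/w_j)$, and for $x\in G$ we set
\[
\norm{x}_T=\min\Big\{\sum_j|k_j|w_j \ :\ k\in\ZZ^s,\ x=\sum_j k_jt_j\Big\}\in[0,\infty].
\]
An \emph{extension} of $T$ is a gauge obtained by adding generators to $T$.
\end{defi}

Distances and diameters will always refer to $\norm{x-y}_T$, and we drop the subscript when $T$ is clear. This distance is symmetric, satisfies the triangle inequality, and can only decrease when $T$ is extended.

After passing to fibres, we will arrive at sets in which many sums have a second, approximate, representation, and these representations do not overuse any element.

\begin{defi}\label{def:spread}
A set $Z\subset G$ of size $N$ is \emph{$M$-spread} with respect to $T$ if there is a set $Z_0\subset Z$ with $|Z_0|\ge N/2$ such that the following holds for each $z\in Z$. Every $b\in Z_0\setminus\{z\}$ can be assigned a pair $(c,d)\in Z^2$ so that
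\begin{enumerate}[(S1)]
\item $\norm{z+b-c-d}_T\le 1/N$;
\item distinct elements $b$ receive distinct pairs $(c,d)$;
\item each $y\in Z$ lies in $\{c,d\}$ for at most $M\sqrt N$ elements $b$.
\end{enumerate}
We call the resulting $(b,c,d)$ the \emph{triples of $z$}.
\end{defi}

Our main tool states that little more than $\sqrt N$ generators, of fairly large weight, make all of such a set small.

\begin{thm}\label{thm:spread}
There is an absolute constant $C$ such that the following holds for $N\ge C$ and $1\le M\le\log N$. If $Z\subset G$ has size $N$ and is $M$-spread with respect to $T$, then $T$ has an extension $T'$ such that $\norm{z}_{T'}\le 1/16$ for all $z\in Z$, and
\[
\cost(T')\le\cost(T)+C\sqrt N\Big(M(\log\log N)^3+\frac{\log N}{M}\Big).
\]
\end{thm}

Sampling $\sqrt N$ coordinates is familiar from the work of Katz and Trevisan~\cite{kt} on locally decodable codes. Connecting a set with few popular differences appears in the work of Conlon, Fox, Pham and Yepremyan~\cite{cfpy} on random Cayley graphs. Our proof is self-contained, and uses no result from these papers or from~\cite{cdm}.

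\section{Overview of the proof}\label{sec:overview}

This section is informal. Let $A$ be a set of size $n$ with no unique sum. If a gauge has cost less than $\log p$, then sets of small diameter behave like sets of real numbers, and so they have unique sums. Our aim is therefore to give $A$ small diameter using a gauge of cost about $\sqrt{n\log n}$.

Suppose that $A$ has been partitioned into $N$ parts of small diameter, which we call fibres. For any two fibres, the sum of their largest elements has no other representation inside that pair of fibres. Its second representation in $A$ must therefore involve another fibre. In this way, the fibres inherit from $A$ one relation
\begin{equation}\label{eq:relation}
z+b\approx c+d
\end{equation}
for each pair $z,b$. If $b$ and $d$ are made generators, then $z$ becomes close to $c$. As $z$ has about $N$ relations, a random sample of $O(\sqrt N)$ generators should bring most fibres close to another one, after which we may merge them.

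Repeating this step uses $O(\sqrt n)$ generators in total. However, it takes about $\log n$ rounds, each of which multiplies the diameters by a constant. The first generators would then need weight $n^{-O(1)}$, for a total cost of $\sqrt n\log n$. To do better, we use small weights on only a few generators, and we speed up the remaining rounds. There are three stages.

First, we take as generators only those differences that affect at least $M\sqrt N$ fibres. There are $O(\sqrt n/M)$ of them, so we can afford polynomially small weights. When no such difference remains, the fibres form an $M$-spread set.

Second, we gather the fibres into clusters. Sampling whole clusters of size $\sigma$ lets us form clusters of size $\sigma^2$. After $O(\log\log N)$ rounds, most of $Z_0$ lies in $O(M\sqrt N)$ clusters, and we take one generator from each.

The fibres left out of these clusters cannot be ignored, and merging them round by round would again take too long. The third stage deals with all of them in a bounded number of steps. Now that many choices of $b$ are small, \eqref{eq:relation} reads $z\approx c+d$. Hence all the elements $c$ that occur with a given $d$ are close to one another. Either they form a large cluster, which we can afford to make small, or the pairs $(c,d)$ are so dispersed that one more sample succeeds for every $z$ at once.

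\subsection{Organisation of the paper}
In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:spread} and two further statements, which are proved in Section~\ref{sec:fibres}. Section~\ref{sec:spread} contains the proof of Theorem~\ref{thm:spread}, and Section~\ref{sec:construction} gives the upper bound. Logarithms are natural unless a base is shown, and all implied constants are absolute.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout, $p=p(G)$. The first statement that we need provides a substitute for the largest element of a set.

\begin{lem}\label{lem:top}
Let $T$ be a gauge with $\cost(T)<\log p$. To each non-empty finite set $B\subset G$ of diameter at most $1/4$ one can assign an element $\tp(B)\in B$ so that the following holds. For any two such sets $B,B'$, possibly equal, the only solution of
\[
x+x'=\tp(B)+\tp(B'),\qquad (x,x')\in B\times B',
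\]
is $(\tp(B),\tp(B'))$. In particular, every such set has a unique sum.
\end{lem}

The second is the decomposition into fibres.

\begin{prop}\label{prop:fibres}
Let $A\subset G$ be a set of size $n\ge6$ with no unique sum. Let $M\ge1$, and suppose that $\log p>80\sqrt n\log n/M$. Then there are a gauge $T$ with $\cost(T)\le80\sqrt n\log n/M$ and a set $Z\subset A$ such that
\begin{enumerate}[(a)]
\item every element of $A$ is within distance $1/n$ of an element of $Z$;
\item $Z$ is $M$-spread with respect to $T$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}, assuming the above]
Let $A$ be a set of size $n\ge1$ with no unique sum. Taking every element of $A$ as a generator of weight $1/8$ gives $A$ diameter at most $1/4$. Lemma~\ref{lem:top} thus implies that $\log p\le n\log 8$, so $n$ is large.

Set $M=(\log n)^{1/2}(\log\log n)^{-3/2}\ge1$. We claim that, for a large enough absolute constant $C_1$,
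\begin{equation}\label{eq:goal}
\log p\le C_1\frac{\sqrt n\log n}{M}=C_1\sqrt{n\log n\,(\log\log n)^3}.
\end{equation}
Suppose not. Let $T$ and $Z$ be given by Proposition~\ref{prop:fibres}, and put $N=|Z|$.

If $N\le\sqrt n$, we add every element of $Z$ as a generator of weight $1/16$. Otherwise $N$ is large and $M\le\log N$, so we may apply Theorem~\ref{thm:spread}. Since $M(\log\log n)^3=\log n/M$, in both cases we obtain a gauge $T'$ with
\[
\cost(T')=O\big(\sqrt n\log n/M\big)<\log p,
\]
in which every element of $Z$ has norm at most $1/16$. By (a), every element of $A$ has norm at most $1/16+1/n\le1/8$. Hence $A$ has diameter at most $1/4$, and Lemma~\ref{lem:top} gives a unique sum. This contradiction proves \eqref{eq:goal}.

If $n>(\log p)^2$ there is nothing more to prove. Otherwise $\log n\le2\log\log p$, and \eqref{eq:goal} rearranges to the stated bound.
\end{proof}

\section{Decomposing into fibres}\label{sec:fibres}

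\subsection{Largest elements}
Lemma~\ref{lem:top} is a weighted form of the determinant argument used for rectification in~\cite{bds,lev}.

\begin{proof}[Proof of Lemma~\ref{lem:top}]
For $k\in\ZZ^s$, write $\pi(k)=\sum_jk_jt_j$ and $|k|=\sum_j|k_j|w_j$. Let $V\subset\RR^s$ be the real span of the vectors $k\in\ker\pi$ with $|k|\le1$. We first show that
\begin{equation}\label{eq:saturated}
V\cap\ZZ^s\subset\ker\pi.
\end{equation}
This is clear if $V=\{0\}$. Otherwise, choose a basis of $V$ among the vectors just mentioned, and view it as the rows of an integer matrix. Let $\Delta\ne0$ be a maximal minor, on the set of columns $J$. If we multiply each column $j\in J$ by $w_j$, then all rows of the corresponding submatrix have $\ell^1$-norm at most $1$. Therefore
\[
|\Delta|\le\prod_{j\in J}w_j^{-1}\le e^{\cost(T)}<p.
\]
For $v\in V\cap\ZZ^s$, Cramer's rule writes $\Delta v$ as an integer combination of the basis. So $\Delta\pi(v)=0$, and the definition of $p$ forces $\pi(v)=0$. This proves \eqref{eq:saturated}.

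Choose a linear functional $f$ on $\RR^s$ that vanishes on $V$ but on no vector of $\ZZ^s\setminus V$. For each $x\in G$ with $\norm x\le1/4$, fix $k(x)\in\pi^{-1}(x)$ with $|k(x)|\le1/4$, and put $\varphi(x)=f(k(x))$. By \eqref{eq:saturated}, $\varphi$ is injective. If $x+x'=y+y'$ for four elements of its domain, then $k(x)+k(x')-k(y)-k(y')\in V$, so
\[
\varphi(x)+\varphi(x')=\varphi(y)+\varphi(y').
\]
For each set $B$ as in the statement, fix $o_B\in B$ and let $\tp(B)$ be the element $x\in B$ that maximises $\varphi(x-o_B)$. If $x+x'=\tp(B)+\tp(B')$ with $(x,x')\in B\times B'$, then the last identity shows that both $x$ and $x'$ attain their respective maxima, as required.
\end{proof}

\subsection{Removing popular differences}

\begin{proof}[Proof of Proposition~\ref{prop:fibres}]
We maintain a gauge, a number $\delta$, and a partition of $A$ into \emph{fibres} of diameter at most $\delta$. Two distinct fibres are \emph{adjacent} if they contain points at distance at most $2\delta$. A fibre is \emph{isolated} if it is adjacent to no other. We start with the empty gauge, the partition into singletons, and $\delta=n^{-10}$. A round that begins with $N$ fibres has two steps.
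\begin{enumerate}[(1)]
\item As long as there is $t\in G$ whose addition, with weight $\delta$, would make at least $M\sqrt N$ isolated fibres non-isolated, add it.
\item If at least $N/2$ fibres are now isolated, stop. Otherwise, partition the non-isolated fibres into stars of the adjacency graph, each with at least two vertices. Merge each star into a single fibre, and replace $\delta$ by $7\delta$.
\end{enumerate}
A graph without isolated vertices always has such a partition into stars. The union of a star has diameter at most $\delta+2\delta+\delta+2\delta+\delta=7\delta$. Each round that does not stop leaves at most $3N/4$ fibres. So the process stops, and at all times
\[
\delta\le n^{-10}\cdot7^{\log n/\log(4/3)}\le n^{-3}.
\]
Step (1) adds at most $\sqrt N/M$ generators. In total there are at most $\sum_{i\ge0}(3/4)^{i/2}\sqrt n/M\le8\sqrt n/M$ generators, each of weight at least $n^{-10}$. Thus the final gauge $T$ has cost at most $80\sqrt n\log n/M<\log p$, and Lemma~\ref{lem:top} applies to it.

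From now on, $N$ and $\delta$ have their final values. Let $Z$ contain one point from each fibre, and write $[z]$ for the fibre of $z\in Z$. Then (a) holds. Let $Z_0$ be the set of $b\in Z$ for which $[b]$ is isolated, so that $|Z_0|\ge N/2$.

Fix $z\in Z$. Let $K$ be the union of the fibres in the connected component of $[z]$ in the adjacency graph. Its diameter is at most $3n\delta\le1/4$, so we may set $\alpha=\tp(K)$. For $b\in Z_0\setminus\{z\}$, set $\beta=\tp([b])$. As $A$ has no unique sum, there are $\gamma,\gamma'\in A$ with
\begin{equation}\label{eq:second}
\alpha+\beta=\gamma+\gamma'\qquad\text{and}\qquad\{\gamma,\gamma'\}\ne\{\alpha,\beta\}.
\end{equation}
Assign to $b$ the pair $(c,d)\in Z^2$ with $\gamma\in[c]$ and $\gamma'\in[d]$.

We claim that
\begin{equation}\label{eq:escape}
\gamma,\gamma'\notin[b].
\end{equation}
Indeed, if $\gamma'\in[b]$, then $\norm{\gamma-\alpha}=\norm{\beta-\gamma'}\le\delta$, and so $\gamma\in K$. Lemma~\ref{lem:top}, applied to $K$ and $[b]$, now gives $(\gamma,\gamma')=(\alpha,\beta)$, contrary to \eqref{eq:second}. The case $\gamma\in[b]$ is symmetric.

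It remains to check Definition~\ref{def:spread}. Property (S1) follows from \eqref{eq:second}, because
\[
\norm{z+b-c-d}\le3n\delta+3\delta\le 6n^{-2}\le1/N.
\]
For (S2), suppose that distinct $b_1,b_2$ receive the same pair. Subtracting the two equations \eqref{eq:second}, which share the same $\alpha$, shows that $\tp([b_1])$ and $\tp([b_2])$ are at distance at most $2\delta$. This is impossible, as $[b_1]$ is isolated.

For (S3), fix $y\in Z$, and consider the effect of adding $t=\alpha-y$ with weight $\delta$. If $c=y$, then
\[
\gamma'-\beta=\alpha-\gamma=t+(y-\gamma)
\]
would have norm at most $2\delta$. By \eqref{eq:escape}, the fibre $[b]$ would cease to be isolated. The same holds if $d=y$. Since step (1) of the last round had finished, there are fewer than $M\sqrt N$ such elements $b$.
\end{proof}

\section{Making a spread set small}\label{sec:spread}

In this section we prove Theorem~\ref{thm:spread}. Fix $Z$, $Z_0$ and the triples of each $z\in Z$, and note that (S1) persists when the gauge is extended. Set
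\[
\eps=\frac1{2000},\qquad \rho=M\sqrt N,\qquad q=\frac{500M}{\sqrt N},\qquad \sigma_*=\lfloor1/q\rfloor.
\]
Since $N$ is large and $M\le\log N$, we have $\sigma_*\ge1$ and $N/\sigma_*=O(M\sqrt N)$.

Call $z\in Z$ \emph{$(\sigma,\delta)$-rich} if at least $\sigma$ elements of $Z$ lie within distance $\delta$ of $z$. A \emph{$(\sigma,\delta)$-clustering} is a family of disjoint subsets of $Z$, called clusters, each of size in $[\sigma,2\sigma)$ and of diameter at most $\delta$. It need not cover $Z$, and it has at most $N/\sigma$ clusters.

\begin{lem}\label{lem:cover}
For every positive integer $\sigma$ and every $\delta>0$, there is a $(\sigma,4\delta)$-clustering that covers all $(\sigma,\delta)$-rich elements.
\end{lem}

\begin{proof}
Choose a maximal set of rich elements whose balls of radius $\delta$ in $Z$ are pairwise disjoint. Every rich element is within distance $2\delta$ of one of these centres. Add each rich element that lies in none of the balls to the ball of such a centre. This gives disjoint sets of size at least $\sigma$ and diameter at most $4\delta$. Now split each of them into parts with sizes in $[\sigma,2\sigma)$.
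\end{proof}

\subsection{Squaring the size of the clusters}

\begin{lem}\label{lem:square}
Let $\cC$ be a $(\sigma,\delta)$-clustering, where $1\le\sigma\le\sigma_*$ and $1/N\le\delta\le1$. Form independent random families $\cC_1,\cC_2\subset\cC$, each containing every cluster independently with probability $q\sigma$. Add one element of each cluster in $\cC_1\cup\cC_2$ as a generator of weight $\delta$.

Suppose that $z\in Z$ has at least $N/5$ triples all of whose entries are covered by $\cC$. Then, with probability at least $1/2$, the element $z$ becomes $(\min\{2\sigma^2,\sigma_*\},6\delta)$-rich.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of these triples, and put $r=q\sigma\le1$. For $\tau=(b,c,d)\in\Gamma$, let $B_\tau,C_\tau,D_\tau$ be the clusters containing $b,c,d$. Call $\tau$ \emph{active} if $B_\tau\in\cC_1$ and $D_\tau\in\cC_2$. In that case $\norm b,\norm d\le2\delta$, so (S1) gives $\norm{z-c}\le5\delta$. Hence all of $C_\tau$ lies within distance $6\delta$ of $z$. We must show that the active triples give many different clusters $C_\tau$.

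Fix $\tau\in\Gamma$. The number of $\tau'\in\Gamma$ with $B_{\tau'}=B_\tau$ is at most $2\sigma$. By (S3), at most $2\sigma\rho$ triples $\tau'$ have $C_{\tau'}=C_\tau$, and at most $2\sigma\rho$ have $D_{\tau'}=D_\tau$. By (S2), at most $4\sigma^2$ satisfy both of these equations.

Let $X$ be the number of active triples, so that $\EE X=r^2|\Gamma|$. Two triples are active independently unless they share $B_\tau$ or $D_\tau$. Therefore $\operatorname{Var}X\le(2\sigma+2\sigma\rho r)\,\EE X$, and
\[
\frac{\operatorname{Var}X}{(\EE X)^2}\le\frac{2}{q^2\sigma|\Gamma|}+\frac{2\rho}{q|\Gamma|}\le\frac{10}{q^2N}+\frac{10\rho}{qN}\le\frac1{16}.
\]
Let $Y$ be the number of ordered pairs $(\tau,\tau')$ of active triples with $C_\tau=C_{\tau'}$. We separate the pairs that share $B_\tau$, those that share $D_\tau$ but not $B_\tau$, and the rest. This gives
\[
\EE Y\le(2\sigma+4\sigma^2r+2\sigma\rho r^2)\,\EE X.
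\]
By the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have both $X\ge\EE X/2$ and $Y\le4\EE Y$.

By Cauchy--Schwarz, the active triples give at least $X^2/Y$ different clusters $C_\tau$. On the above event, the number of elements within distance $6\delta$ of $z$ is thus at least
\[
\frac{\sigma X^2}{Y}\ge\frac{r^2|\Gamma|}{32(1+2\sigma r+\rho r^2)}\ge\frac N{480}\min\Big\{q^2\sigma^2,\ \frac q2,\ \frac1\rho\Big\}\ge\min\{2\sigma^2,\sigma_*\}.\qedhere
\]
\end{proof}

Iterating the lemma makes a constant proportion of $Z_0$ small.

\begin{prop}\label{prop:many}
There is an extension $T_1$ of $T$, of additional cost $O(M\sqrt N(\log\log N)^3)$, such that at least $N/4$ elements $b\in Z_0$ satisfy $\norm b_{T_1}\le2\eps$.
\end{prop}

\begin{proof}
Let $R=\lceil\log_2\log_2N\rceil$ and $k=3R+1$. For $0\le j\le R$, put $\delta_j=\eps\cdot24^{j-R}$, which is at least $1/N$ since $N$ is large. Define $\sigma_0=1$ and $\sigma_{j+1}=\min\{2\sigma_j^2,\sigma_*\}$. Then $\sigma_R=\sigma_*$, because $2^{2^R-1}\ge N/2$.

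We construct random $(\sigma_j,\delta_j)$-clusterings $\cC^{(j)}$, starting from the partition $\cC^{(0)}$ into singletons. Given $\cC^{(j)}$, perform the sampling of Lemma~\ref{lem:square} $k$ times independently, keeping all the new generators. Then use Lemma~\ref{lem:cover} to choose a $(\sigma_{j+1},\delta_{j+1})$-clustering $\cC^{(j+1)}$ that covers all $(\sigma_{j+1},6\delta_j)$-rich elements.

Let $\eta_j$ be the maximum, over $z\in Z$, of the probability that $z$ is not covered by $\cC^{(j)}$. Thus $\eta_0=0$. Fix $z$. Each of its triples has an entry not covered by $\cC^{(j)}$ with probability at most $3\eta_j$. By Markov's inequality, the probability that this happens for more than half of them is at most $6\eta_j$. Outside this event, at least $(N/2-1)/2\ge N/5$ triples of $z$ are covered, and Lemma~\ref{lem:square} applies to each of the $k$ samples. Hence
\[
\eta_{j+1}\le6\eta_j+2^{-k},
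\]
and so $\eta_R\le6^R2^{-k}/5\le1/8$.

It follows that $\cC^{(R)}$ covers at least half of $Z_0$ with probability at least $3/4$. The expected number of generators added is at most $2kR\,qN$. We may therefore fix an outcome in which half of $Z_0$ is covered and at most $4kR\,qN=O(R^2M\sqrt N)$ generators are added. Each of them has weight at least $\delta_0$, and so costs $O(R)$.

Finally, add one element from each of the $O(M\sqrt N)$ clusters of $\cC^{(R)}$, with weight $\eps$. As $\delta_R=\eps$, every covered element now has norm at most $2\eps$.
\end{proof}

\subsection{The remaining elements}
Proposition~\ref{prop:many} says nothing about most of $Z$. The next statement is about every element, and it only uses generators of constant weight.

\begin{prop}\label{prop:all}
There is an extension of $T_1$, of additional cost $O(M\sqrt N+\sqrt N\log N/M)$, in which every $z\in Z$ is $(\sigma_*,28\eps)$-rich.
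\end{prop}

\begin{proof}
For $z\in Z$, let $F_z$ be the set of pairs $(c,d)$ that come from triples $(b,c,d)$ of $z$ with $\norm b_{T_1}\le2\eps$. By Proposition~\ref{prop:many} and (S2), we have $|F_z|\ge N/4-1\ge N/5$. By (S1),
\begin{equation}\label{eq:pairs}
\norm{z-c-d}_{T_1}\le3\eps\qquad\text{for all }(c,d)\in F_z.
\end{equation}
Call an element \emph{heavy} if it is $(\sigma_*,6\eps)$-rich with respect to $T_1$, and \emph{light} otherwise. We add two batches of generators, all of weight $\eps$.

For the first batch, cover the heavy elements by a $(\sigma_*,24\eps)$-clustering, using Lemma~\ref{lem:cover}, and add one element of each cluster. Every heavy element then has norm at most $25\eps$. For the second batch, add independent uniformly random elements $d_1,\dots,d_s\in Z$, where
\[
s=\lceil40\sigma_*(\log N+2)\rceil=O(\sqrt N\log N/M).
\]
The total cost is as claimed. Now fix $z\in Z$.

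Suppose first that at least $N/10$ pairs in $F_z$ have a heavy entry. By \eqref{eq:pairs}, the other entry of such a pair is within distance $28\eps$ of $z$. By (S3), these other entries take at least $N/(10\rho)\ge\sigma_*$ different values. So $z$ is $(\sigma_*,28\eps)$-rich.

Otherwise, the set $F\subset F_z$ of pairs with two light entries has size at least $N/10$. Regard $F$ as a bipartite graph. By \eqref{eq:pairs}, any two neighbours of a vertex are within $T_1$-distance $6\eps$ of each other. As these neighbours are light, every vertex has degree less than $\sigma_*$.

Let $W_i$ be the number of $c\in Z$ such that $(c,d_j)\in F$ for some $j\le i$. By \eqref{eq:pairs}, all these elements $c$ end up within distance $4\eps$ of $z$, so it is enough to show that $W_s\ge\sigma_*$. Condition on $d_1,\dots,d_{i-1}$, and suppose that $W_{i-1}<\sigma_*$. At most $\sigma_*^2\le N/20$ pairs of $F$ have a first entry that has already been counted. At least $N/20$ pairs remain, so the increment $W_i-W_{i-1}$ has conditional mean at least $1/20$. It also lies in $[0,\sigma_*]$. Since $e^{-u}\le1-u/2$ for $0\le u\le1$, we obtain
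\[
\EE\big[e^{-W_i/\sigma_*}\mathbf 1_{\{W_i<\sigma_*\}}\big]\le e^{-1/(40\sigma_*)}\,\EE\big[e^{-W_{i-1}/\sigma_*}\mathbf 1_{\{W_{i-1}<\sigma_*\}}\big].
\]
Iterating from $W_0=0$ yields
\[
\PP(W_s<\sigma_*)\le e\cdot e^{-s/(40\sigma_*)}\le\frac1{eN}.
\]
By the union bound, some choice of $d_1,\dots,d_s$ works for every $z\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Apply Propositions~\ref{prop:many} and~\ref{prop:all}. By Lemma~\ref{lem:cover}, some $(\sigma_*,112\eps)$-clustering now covers all of $Z$. Add one element from each of its $O(M\sqrt N)$ clusters, with weight $\eps$. Every element of $Z$ then has norm at most $113\eps<1/16$, and the costs of the three steps sum to the stated bound.
\end{proof}

\section{Upper bound construction}\label{sec:construction}

For completeness, we include a version of Bedert's construction~\cite{bedert}, with no attempt to optimise the constant. Since $G$ contains a copy of $\ZZ_p$ for the prime $p=p(G)$, it gives the last assertion of Theorem~\ref{thm:main}.

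\begin{prop}[Bedert]
For every sufficiently large prime $p$, we have $m(p)\le(2\log_2p+1)^2$.
\end{prop}

\begin{proof}
Put $b_i=\lfloor p/2^i\rfloor$ and
\[
B=\{0\}\cup\{\pm b_i:1\le i\le\log_2p\}\subset\ZZ_p.
\]
This set contains $\pm1$, of which $0$ is the midpoint. For $1\le i\le\log_2p$, we have $2b_i=b_{i-1}+e_i$ with $e_i\in\{0,-1\}$, and $b_0=0$ in $\ZZ_p$. The elements $b_{i-1},e_i\in B$ are distinct, since otherwise both would equal $b_i$, whereas $1\le b_i\le p/2$. By symmetry, $B$ is balanced.

Consider two elements $(x,y)$ and $(x',y')$ of $B\times B$. If $x\ne x'$ and $y\ne y'$, their sum is also $(x,y')+(x',y)$. If $x=x'$, write $2x=x_1+x_2$ with distinct $x_1,x_2\in B$. Neither of these equals $x$, and the sum is also $(x_1,y)+(x_2,y')$. The case $y=y'$ is symmetric. Hence $B\times B$ has no unique sum.

Finally, $|B|^4<p$, so there is $\lambda\in\ZZ_p$ for which $(x,y)\mapsto x+\lambda y$ is injective on $B\times B$. The image is a subset of $\ZZ_p$ of size $|B|^2$ with no unique sum.
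\end{proof}

\end{document}
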